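\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Shv}{Shv}
\newcommand{\Std}{\mathrm{Std}}
\newcommand{\qproet}{{\mathrm{qpro\acute{e}t}}}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}

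\title{Quasi-pro-\'etale sheaves on v-stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that arbitrary quasi-pro-\'etale sheaves on diamonds satisfy v-descent, and that their cohomology agrees with their v-cohomology. No finiteness or solidity hypothesis is needed. This answers a question of Scholze and gives a compactly generated derived category of quasi-pro-\'etale sheaves on every small v-stack. On $\Spd\overline{\mathbb F}_p$, the quasi-pro-\'etale sheaves of sets are the condensed sets with an action of $\mathbb R_{>0}$. We also settle a second question of Scholze, by showing that compactifiability of locally spatial maps descends along universally open, locally spatial surjections.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper extends the descent theory of \cite{Sch} from \'etale sheaves to all quasi-pro-\'etale sheaves.

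Fix a prime $p$; all perfectoid spaces are of characteristic $p$. A diamond $Y$ has a quasi-pro-\'etale site and a v-site, related by a map
\[
\lambda_Y\colon Y_v\to Y_\qproet\ .
\]
Two results make it possible to define \'etale sheaves on small v-stacks. Their cohomology can be computed on the v-site \cite[Propositions 14.7, 14.8]{Sch}, and a v-sheaf that is v-locally \'etale is \'etale \cite[Theorem 14.12]{Sch}. Fargues and Scholze extend both results to solid sheaves, the coefficients used in their geometrization of the local Langlands correspondence \cite[Section VII.1]{FS}. For a general sheaf on $Y_\qproet$, the comparison of cohomology is proved in \cite{Sch} in degree $0$. Higher degrees are left as an open question after \cite[Proposition 14.7]{Sch}. Our first theorem answers it. We write $\Shv$ for hypercomplete sheaves of anima.

\begin{theorem}\label{thm:comparison}
Let $Y$ be a diamond and $\Lambda$ a ring. The functors
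\[
\lambda_Y^\ast\colon \Shv(Y_\qproet)\to\Shv(Y_v)\ ,\qquad \lambda_Y^\ast\colon D(Y_\qproet,\Lambda)\to D(Y_v,\Lambda)
\]
are fully faithful. In particular,
\[
H^i(Y_\qproet,\FF)\cong H^i(Y_v,\lambda_Y^\ast\FF)
\]
for every sheaf of abelian groups $\FF$ and all $i\geq 0$, and for every sheaf of groups $\FF$ and $i=0,1$.
\end{theorem}

The essential image has a description that makes no reference to quasi-pro-\'etale maps. A strictly totally disconnected space is a profinite family of geometric points. The following maps enlarge each of these points and leave the profinite set unchanged.

\begin{definition}\label{def:invariant}
A map $W\to Z$ of strictly totally disconnected perfectoid spaces is \emph{tight} if it is surjective and $\pi_0W\to\pi_0Z$ is bijective. Let $Y$ be a small v-stack. A presheaf $\GG$ on the strictly totally disconnected spaces over $Y$ is \emph{invariant} if $\GG(Z)\to\GG(W)$ is an isomorphism for all tight maps $W\to Z$ over $Y$. We denote by
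\[
\Shv_\qproet(Y)\subset\Shv(Y_v)\ ,\qquad \mathcal D_\qproet(Y,\Lambda)\subset \mathcal D(Y_v,\Lambda)
\]
the full $\infty$-subcategories of invariant objects. Here a complex $A$ is regarded as the presheaf $R\Gamma(-,A)$.
\end{definition}

\begin{theorem}\label{thm:descent}
\leavevmode
\begin{enumerate}[\rm (i)]
\item If $Y$ is a diamond, the essential images in Theorem~\ref{thm:comparison} consist of the invariant objects.
\item Let $f\colon Y'\to Y$ be a surjective map of small v-stacks. An object $\GG$ of $\Shv(Y_v)$ or of $\mathcal D(Y_v,\Lambda)$ is invariant if and only if $f^\ast\GG$ is invariant.
\end{enumerate}
Consequently, $Y\mapsto\Shv(Y_\qproet)$ and $Y\mapsto\mathcal D(Y_\qproet,\Lambda)$ satisfy v-hyperdescent on diamonds, and Definition~\ref{def:invariant} gives their extensions to small v-stacks.
\end{theorem}

For invariant presheaves the sheaf condition is essentially automatic. Call a strictly totally disconnected space \emph{w-contractible} if all its affinoid pro-\'etale covers split. Let $\mathcal W_Y$ be the category of such spaces over $Y$, with the bound on cardinalities from Convention~\ref{conv}.

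\begin{theorem}\label{thm:structure}
Let $Y$ be a small v-stack. Restriction identifies $\Shv_\qproet(Y)$ with the presheaves of anima on $\mathcal W_Y$ that invert tight maps and take finite disjoint unions to products. The same holds for $\mathcal D_\qproet(Y,\Lambda)$ and presheaves with values in $\mathcal D(\Lambda)$. In particular, $\mathcal D_\qproet(Y,\Lambda)$ is compactly generated.
\end{theorem}

This may be compared with the exodromy theorems for pro-\'etale sheaves on schemes \cite{Wolf,vDdB}, and with the condensed homotopy type studied in \cite{HHLMMW}.

The new sheaves detect more than \'etale sheaves do. If $k$ is an algebraically closed discrete field, then $\Spd k$ has the \'etale cohomology of a point with prime-to-$p$ torsion coefficients \cite[Theorem 19.5]{Sch}. For quasi-pro-\'etale sheaves it has a fundamental group, and this group is the real line.

\begin{theorem}\label{thm:spdk}
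Let $k$ be an algebraically closed discrete field of characteristic $p$. The category of invariant sheaves of sets on $\Spd k$ is equivalent to the category of condensed sets with an action of $\mathbb R_{>0}$.
\end{theorem}

Our last result is independent of the others. The footnote to \cite[Proposition 22.3]{Sch} asks whether compactifiability can be checked after a universally open cover of the source. We prove this for locally spatial maps, which is the case used in the six functor formalism.

\begin{theorem}\label{thm:compactifiable}
Let $g\colon Z\to Y'$ and $f\colon Y'\to Y$ be separated maps of small v-stacks that are representable in locally spatial diamonds. If $g$ is surjective and universally open, and $f\circ g$ is compactifiable, then $f$ is compactifiable.
\end{theorem}

It follows that the compactifiability hypothesis in \cite[Proposition 23.13]{Sch}, on descent of cohomological smoothness, is unnecessary; see Corollary~\ref{cor:smooth}.

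We now explain the method. Let $X$ be strictly totally disconnected. Any affinoid v-cover of $X$ is a cofiltered limit of covers that split. This gives descent for \'etale sheaves, which turn such limits into colimits \cite[proof of Proposition 14.7]{Sch}. The same principle applies to other finitary sheaves, cf.~\cite[Appendix C]{LNRZ}, and the solid case is deduced from the \'etale case. A general quasi-pro-\'etale sheaf has no such continuity.

We use the splittings differently, assembling them into a single splitting over an ultrapower $X^\UU$. The construction $W\mapsto W^\UU$ is a functor with a natural map to the identity, and it preserves tight maps. It therefore gives a zigzag of natural transformations which contracts the category that computes descent. The embedding into an ultrapower is a standard argument of model theory, cf.~Frayne's theorem in \cite[Section 4.3]{CK}. Ultraproducts are used to prove descent for finitary functors by Bhatt and Mathew \cite{BM}, and classifying spaces of categories of models are studied by Campion, Cousins and Ye \cite{CCY}.

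These results are foundational. They do not settle any of the conjectures on local Shimura varieties or on the local Langlands correspondence that motivate \cite{Sch}. We also prove Theorem~\ref{thm:spdk} only for sheaves of sets; see Question~\ref{q:higher}.

\section{Strictly totally disconnected spaces}

In this section we express the relevant geometric properties in terms of rings, in a form that passes to ultrapowers.

\begin{convention}\label{conv}
We fix a cutoff cardinal $\kappa$ as in \cite[Lemma 4.1]{Sch}, large enough for the given v-stacks. All perfectoid spaces and profinite sets are $\kappa$-small. As $\kappa$ is arbitrary, Theorems~\ref{thm:comparison} and~\ref{thm:descent} also hold for small sheaves in the sense of \cite{Sch}.

Hypercomplete sheaves can be computed on any basis of a site. The quasi-pro-\'etale and v-topoi are replete, cf.~\cite[proof of Proposition 14.10]{Sch}. Hence every hypercomplete sheaf is the limit of its Postnikov tower \cite{MR}.
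\end{convention}

Let $\Std$ be the category of strictly totally disconnected perfectoid spaces, and $\Std_Y$ the category of those over a small v-stack $Y$. It is a basis of $Y_v$. A sieve is covering if and only if it contains a finite jointly surjective family.

By \cite[Lemma 7.5, Proposition 7.16]{Sch}, the objects of $\Std$ are the affinoid perfectoid spaces $X=\Spa(A,A^+)$ all of whose connected components are of the form $\Spa(C,C^+)$, with $C$ an algebraically closed nonarchimedean field and $C^+$ a valuation ring. If $\varpi$ is a pseudouniformizer, the specialization map
\[
|X|\to\Spec(A^+/\varpi)
\]
is bijective, as one sees on each component. The open and closed subsets of $X$ correspond to the idempotents of $A^+/\varpi$.

\begin{lemma}\label{lem:firstorder}
Let $X=\Spa(A,A^+)$ be affinoid perfectoid, with pseudouniformizer $\varpi$. Then $X\in\Std$ if and only if the following hold for all $n\geq1$.
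\begin{enumerate}[\rm (i)]
\item For all $a,b\in A^+$ there is an idempotent $e\in A^+$ with $ea\in(b,\varpi^n)$ and $(1-e)b\in(a,\varpi^n)$.
\item Every monic polynomial of positive degree over $A^+$ has a root modulo $\varpi^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The component at $c\in\pi_0X$ is $\Spa(A_c,A_c^+)$, where $A_c^+$ is the $\varpi$-adic completion of the colimit of the rings $eA^+$, for idempotents $e$ with $e(c)=1$. Assume that $X\in\Std$. Then (i) and (ii) hold in each $A_c^+/\varpi^n$. For given $a,b$, or a given polynomial, a solution spreads to an open and closed neighborhood of $c$. As $\pi_0X$ is profinite, these solutions can be assembled along a finite partition.

Conversely, (i) and (ii) pass to $A_c^+$, with $e\in\{0,1\}$. Let $0\neq a\in A_c^+$, and choose $m$ with $a\notin(\varpi^m)$. Condition (i) for $b=\varpi^m$ and $n=m+1$ gives $\varpi^m\in(a,\varpi^{m+1})$. By completeness, $a$ divides $\varpi^m$. Thus $A_c$ is a field. For nonzero $a$ and $b$, take $n$ so large that both divide $\varpi^n$; then (i) shows that one divides the other. Hence $A_c^+$ is a valuation ring, and $A_c$ is a complete nonarchimedean field.

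Let $P$ be a monic polynomial of positive degree over $A_c^+$. By (ii) there are $x_n\in A_c^+$ with $P(x_n)\to0$. A subsequence converges to one of the finitely many roots of $P$ in an algebraic closure, and this root lies in $A_c$. After rescaling the variable, this applies to every monic polynomial over $A_c$.
\end{proof}

We say that a map of rings \emph{reflects units} if every element with invertible image is invertible.

\begin{lemma}\label{lem:units}
Let $f\colon \Spa(B,B^+)\to\Spa(A,A^+)$ be a map in $\Std$, and let $\varpi\in A$ be a pseudouniformizer. Then $f$ is surjective if and only if $A^+/\varpi\to B^+/\varpi$ reflects units. It is tight if and only if this map reflects units and is bijective on idempotents.
\end{lemma}

\begin{proof}
A map that is surjective on spectra reflects units. Assume that $f$ is not surjective. Its image is stable under generalization, so it misses a closed point. The corresponding maximal ideal $\mathfrak m\subset A^+/\varpi$ generates the unit ideal of $B^+/\varpi$, and so does some finitely generated ideal $J\subset\mathfrak m$. With $e$ as in Lemma~\ref{lem:firstorder}(i), we have
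\[
(a,b)=(eb+(1-e)a)
\]
in $A^+/\varpi$. Thus $J$ is principal, and its generator is a nonunit with invertible image. The last statement follows from the description of open and closed subsets by idempotents.
\end{proof}

For $X\in\Std$, let $P_X$ be the category of affinoid pro-\'etale spaces over $X$. It is a basis of $X_\qproet$, and a full subcategory of $\Std_X$ by \cite[Lemma 7.19]{Sch}. By \cite[Lemma 14.5]{Sch} and its proof, the inclusion has a left adjoint
\[
L=L_X\colon \Std_X\to P_X\ ,
\]
denoted there by $\lambda_{X\circ}$. The space $|LW|$ is the image of $|W|$ in $|X|\times_{\pi_0X}\pi_0W$.

\begin{lemma}\label{lem:L}
Let $X\in\Std$.
\begin{enumerate}[\rm (i)]
\item For $W\in\Std_X$, the map $W\to LW$ is tight.
\item The functor $L$ takes tight maps to isomorphisms. In particular, a tight map $W\to Z$ with $Z\in P_X$ identifies $LW$ with $Z$.
\item Tight maps are stable under base change along affinoid pro-\'etale maps.
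\end{enumerate}
\end{lemma}

\begin{proof}
The fibres of $|LW|\to\pi_0W$ are nonempty generalizing subsets of components of $X$, hence connected. This gives (i). A tight map changes neither $\pi_0W$ nor the image of $|W|$. Maps in $P_X$ are determined by topological spaces \cite[Corollary 7.22]{Sch}, so (ii) follows.

For (iii), let $W\to Z$ be tight and $Z'\in P_Z$. The space $W\times_ZZ'$ lies in $P_W\subset\Std_W$, and it surjects onto $Z'$. A component of $Z'$ is identified with a generalizing subset of a component of $Z$. Its preimage is a nonempty generalizing subset of a single component of $W$, and is therefore connected.
\end{proof}

By (i) and (ii), a presheaf $\GG$ on $\Std_X$ is invariant if and only if the natural map $(\GG|_{P_X})\circ L\to\GG$ is an isomorphism.

\section{Ultrapowers}

Let $\UU$ be an ultrafilter on a set $J$ of cardinality less than $\kappa$. For a ring $R$, write $R^J/\UU$ for its ultrapower, the quotient of $R^J$ by the sequences that vanish on a member of $\UU$.

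Let $W=\Spa(B,B^+)$ be affinoid perfectoid, with pseudouniformizer $\varpi$. The ring $B^\ast=(B^+)^J/\UU$ is perfect, $\varpi$-torsion free, and integrally closed in $B^\ast[\frac1\varpi]$. Each of these properties is checked on representing sequences, and each passes to the $\varpi$-adic completion $\widehat{B^\ast}$. In particular, $\widehat{B^\ast}[\frac1\varpi]$ is perfectoid by \cite[Proposition 3.5]{Sch}.

\begin{definition}
The \emph{ultrapower} of $W$ is the affinoid perfectoid space
\[
W^\UU=\Spa\bigl(\widehat{B^\ast}[\tfrac1\varpi],\widehat{B^\ast}\bigr)\ .
\]
\end{definition}

This is independent of $\varpi$ and functorial in $W$. It is $\kappa$-small because $\kappa$ is a strong limit cardinal. The diagonal gives a natural transformation $W^\UU\to W$, and
\begin{equation}\label{eq:modpi}
\widehat{B^\ast}/\varpi=(B^+/\varpi)^J/\UU\ .
\end{equation}

\begin{proposition}\label{prop:ultra}
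Let $W\in\Std$.
\begin{enumerate}[\rm (i)]
\item The space $W^\UU$ lies in $\Std$, and $W^\UU\to W$ is surjective.
\item If $W\to Z$ is tight, then $W^\UU\to Z^\UU$ is tight.
\end{enumerate}
\end{proposition}

\begin{proof}
The conditions of Lemma~\ref{lem:firstorder} hold for $B^\ast$, by solving them in each coordinate. They then hold for $\widehat{B^\ast}$, since $B^\ast$ surjects onto $\widehat{B^\ast}/\varpi^n$. The diagonal map from a ring to its ultrapower reflects units. If a map of rings reflects units and is bijective on idempotents, the same is true of its ultrapower. The remaining assertions now follow from Lemma~\ref{lem:units} and~\eqref{eq:modpi}.
\end{proof}

The next proposition shows that ultrapowers refine all v-covers. The approximation in its proof is the one used for \cite[Proposition 14.7]{Sch}.

\begin{proposition}\label{prop:split}
Let $X'\to X$ be a surjective map in $\Std$. There is an ultrafilter $\UU$, on a set of cardinality less than $\kappa$, such that $X^\UU\to X$ factors through $X'$.
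\end{proposition}

\begin{proof}
Write $X=\Spa(A,A^+)$ and $X'=\Spa(B,B^+)$. A finite subset $S\subset B^+$ gives a map from $X'$ to the perfectoid ball $\mathbb B^S_X$. Let $J$ be the set of pairs $j=(S,V_j)$, where $V_j\subset\mathbb B^S_X$ is a rational subset containing the image of $X'$. Then $J$ is directed, and of cardinality less than $\kappa$. In the ball with coordinates indexed by all of $B^+$, the space $X'$ is Zariski closed. It is therefore the intersection of its rational neighborhoods \cite[Remark 7.9]{Sch}. Hence $X'=\varprojlim_jV_j$, and $B^+$ is the $\varpi$-adic completion of $\varinjlim_j\OO^+(V_j)$.

Each $V_j\to X$ is surjective, and we claim that it has a section. Over a component $\Spa(C,C^+)$ of $X$, there is a section by \cite[Lemma 9.5]{Sch}. That lemma says that an open subset of a ball over $\Spa(C,C^+)$ that surjects onto the base has a section, and passing to the perfection changes nothing. The section is given by coordinates in $(C^+)^S$. Membership in $V_j$ depends only on these coordinates modulo a sufficiently large power of $\varpi$, so we may assume that they come from $A^+$. They then define a section of $V_j$ over an open and closed neighborhood of the component. Using a finite partition of $\pi_0X$, we get a section $s_j\colon X\to V_j$.

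Choose an ultrafilter $\UU$ on $J$ that contains all the sets $\{j\mid j\geq i\}$. Sending $b\in\OO^+(V_i)$ to the class of $(s_j^\ast b)_{j\geq i}$ defines a map of $A^+$-algebras
\[
\varinjlim_i\OO^+(V_i)\to(A^+)^J/\UU\ .
\]
Its completion gives the required map $X^\UU\to X'$.
\end{proof}

\section{Comparison of pro-\'etale and v-cohomology}

The following is the main step.

\begin{proposition}\label{prop:key}
Let $X\in\Std$, and let $\FF$ be a hypercomplete sheaf of anima on $P_X$. Then $\FF\circ L$ is a hypercomplete v-sheaf on $\Std_X$.
\end{proposition}

\begin{proof}
As $\FF$ is the limit of its Postnikov tower, we may assume that it is truncated. Truncated sheaves are hypercomplete, so it suffices to verify the sheaf condition. Let $Y\in\Std_X$, and let $R\subset\Std_Y$ be a covering sieve. We must show that
\begin{equation}\label{eq:sheaf}
\FF(LY)\to\varprojlim_{W\in R}\FF(LW)
\end{equation}
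is an isomorphism. By Lemma~\ref{lem:L}(i) and (ii), we have $L_XW=L_{LY}W$ for all $W$ over $Y$. We may thus replace $X$ by $LY$, and assume that $Y\to X$ is tight.

Let $H$ be the colimit over $W\in R$ of the presheaves on $P_X$ represented by $LW$, formed in presheaves of anima. The map~\eqref{eq:sheaf} is $\Map(\ast,\FF)\to\Map(H,\FF)$. It is therefore enough to show that the hypersheafification of $H$ is the final object. This follows from the next claim, which implies that $H$ has local sections and that all its homotopy sheaves are trivial.

\smallskip
\emph{Claim. Every $Z\in P_X$ has a finite cover $\{Z_i\to Z\}$ in $P_X$ such that each $H(Z_i)$ is nonempty and each map $H(Z)\to H(Z_i)$ is homotopic to a constant map.}
\smallskip

The anima $H(Z)=\varinjlim_{W\in R}\Hom_X(Z,LW)$ is the classifying space of the category $\mathcal C(Z)$ of pairs
\[
(W\in R,\ u\colon Z\to LW)\ .
\]
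For such a pair, put $W_Z=W\times_{LW}Z$. Also put $Y_Z=Y\times_XZ$. By Lemma~\ref{lem:L}, the maps $W_Z\to Z$ and $Y_Z\to Z$ are tight. There is a map $W_Z\to Y_Z$ over $Y$ and over $Z$, functorial in $(W,u)$.

Choose finitely many $Y_i\in R$ that cover $Y$. By Proposition~\ref{prop:split}, there is an ultrafilter $\UU$ such that $Y^\UU\to Y$ factors through $\bigsqcup_iY_i$. Let $Z'=L(Z^\UU)$. The map $Z'\to Z$ is surjective by Proposition~\ref{prop:ultra}(i). By Proposition~\ref{prop:ultra}(ii), the composites
\[
(W_Z)^\UU\to Z^\UU\to Z'\ ,\qquad (Y_Z)^\UU\to Z^\UU\to Z'
\]
are tight. The map $(Y_Z)^\UU\to Y^\UU\to\bigsqcup_iY_i$ decomposes $(Y_Z)^\UU$ into open and closed subsets $V_i$, and $V_i\in R$ because $V_i$ maps to $Y_i$. Since $\pi_0((Y_Z)^\UU)=\pi_0Z'$, this decomposition comes from a decomposition $Z'=\bigsqcup_iZ_i$. The tight map $V_i\to Z_i$ identifies $LV_i$ with $Z_i$, so $V_i$ defines an object of $\mathcal C(Z_i)$.

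For $(W,u)\in\mathcal C(Z)$, let
\[
T_i(W,u)=(W_Z)^\UU\times_{Z'}Z_i\ .
\]
This space maps to $W$, so it lies in $R$. It is tight over $Z_i$, so it defines an object of $\mathcal C(Z_i)$. We obtain a functor $T_i\colon\mathcal C(Z)\to\mathcal C(Z_i)$. The maps $(W_Z)^\UU\to W_Z\to W$ and $(W_Z)^\UU\to(Y_Z)^\UU$ give natural transformations
\[
(W,\ Z_i\to Z\xrightarrow{u}LW)\ \longleftarrow\ T_i(W,u)\ \longrightarrow\ V_i\ .
\]
Both arrows are morphisms in $\mathcal C(Z_i)$: compatibility with the maps to $Y$, and with the maps from $Z_i$, follows from the naturality of $(-)^\UU\to\mathrm{id}$. The functor on the left induces the restriction map $H(Z)\to H(Z_i)$, and the functor on the right is constant. Natural transformations induce homotopies on classifying spaces, so the claim follows.
\end{proof}

\begin{corollary}\label{cor:formula}
Let $X\in\Std$, and let $\FF$ be an object of $\Shv(X_\qproet)$ or of $\mathcal D(X_\qproet,\Lambda)$. Then
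\[
(\lambda_X^\ast\FF)(W)=\FF(LW)
\]
for all $W\in\Std_X$. In both cases $\lambda_X^\ast$ is fully faithful, and its essential image consists of the invariant objects.
\end{corollary}

\begin{proof}
As $L$ is left adjoint to the inclusion, $\FF\circ L$ is the pullback of $\FF$ as a presheaf. For anima, it is already a hypercomplete sheaf by Proposition~\ref{prop:key}. For a complex $\FF$, apply that proposition to the underlying sheaves of anima $\Omega^\infty(\FF[n])$ for all $n$. This proves the formula. The right adjoint of $\lambda_X^\ast$ is restriction to $P_X$. The unit is an isomorphism because $L$ is the identity on $P_X$. By the remark after Lemma~\ref{lem:L}, the counit is an isomorphism exactly on the invariant objects.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison} and Theorem~\ref{thm:descent}(i)]
The strictly totally disconnected objects $X\in Y_\qproet$ form a basis. Both $\lambda_Y^\ast$ and its right adjoint commute with restriction to such $X$. By Corollary~\ref{cor:formula}, the unit is an isomorphism, and so is the counit on invariant objects. Conversely, let $f\colon X\to Y$ be any map with $X\in\Std$. Then $f^\ast\lambda_Y^\ast\FF=\lambda_X^\ast f^\ast\FF$ is invariant. Hence $\lambda_Y^\ast\FF$ is invariant. For the statement on cohomology, apply full faithfulness to maps from the final object to $K(\FF,i)$.
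\end{proof}

\section{Descent}

For \'etale sheaves, descent is deduced in \cite[Theorem 14.12]{Sch} from the base change theorem \cite[Theorem 16.1]{Sch}. That theorem does not extend to quasi-pro-\'etale sheaves, even in degree $0$.

\begin{example}
Let $C\subsetneq C'$ be algebraically closed nonarchimedean fields, and let $X=\Spa(C,\OO_C)$ and $X'=\Spa(C',\OO_{C'})$. For $x\in C'\setminus C$, the function $x\otimes1-1\otimes x$ on $X'\times_XX'$ is nonzero and vanishes on the diagonal. Its real absolute value is a nonconstant section of the quasi-pro-\'etale sheaf $\underline{\mathbb R}$. Thus
\[
H^0(X',\underline{\mathbb R})\to H^0(X'\times_XX',\underline{\mathbb R})
\]
is not surjective.
\end{example}

We use the ultrapower functor once more in its place.

\begin{proposition}\label{prop:local}
Let $X'\to X$ be a surjective map in $\Std$, and let $\GG\in\Shv(X_v)$. If $\GG|_{X'}$ is invariant, then $\GG$ is invariant.
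\end{proposition}

\begin{proof}
Truncation commutes with restriction to $X'$ and with $\lambda_{X'}^\ast$. By Corollary~\ref{cor:formula}, each $\tau_{\leq n}\GG$ therefore satisfies the hypothesis. Limits of invariant sheaves are invariant, so we may assume that $\GG$ is $n$-truncated. We argue by induction on $n$, for all $X'\to X$ at once. A $(-1)$-truncated sheaf inverts every surjective map, so let $n\geq0$.

By Proposition~\ref{prop:split}, choose $\UU$ and a map $X^\UU\to X'$ over $X$. Define a presheaf on $\Std_X$ by
\[
\mathcal P(W)=\GG(W^\UU)\ .
\]
The space $W^\UU$ lies over $X'$, functorially in $W$. Hence $\mathcal P$ is invariant by Proposition~\ref{prop:ultra}(ii), and so it is the presheaf pullback of its restriction to $P_X$. Its v-sheafification $\GG'$ thus lies in the image of $\lambda_X^\ast$, and is invariant by Corollary~\ref{cor:formula}.

We claim that the natural map $\GG\to\mathcal P$ is $(n-1)$-truncated. Both presheaves are $n$-truncated, so it is enough to show that $\GG(W)\to\GG(W^\UU)$ is injective on $\pi_n$, for every base point $x$. If $n=0$, then $\GG$ is a sheaf of sets. If $n>0$, then $\pi_n(\GG(W),x)$ is the set of sections over $W$ of the sheaf of sets $\Omega^n_x\GG$. In both cases injectivity holds because $W^\UU\to W$ is a v-cover. Sheafification is left exact, so $\GG\to\GG'$ is also $(n-1)$-truncated.

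Now let $W\to Z$ be a tight map over $X$. For $x\in\GG'(Z)$, let $\GG_x$ be the fibre of $\GG|_Z\to\GG'|_Z$ over $x$. This is an $(n-1)$-truncated sheaf on $Z_v$. On a strictly totally disconnected cover of $Z\times_XX'$, it is a fibre product of invariant sheaves, hence invariant. By induction $\GG_x$ is invariant, so $\GG_x(Z)\cong\GG_x(W)$. This holds for all $x$, and $\GG'(Z)\cong\GG'(W)$. Therefore $\GG(Z)\cong\GG(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}(ii)]
Pullback preserves invariance by definition. Conversely, any $X\in\Std_Y$ has a cover $X'\to X$ in $\Std$ such that $X'\to Y$ lifts to $Y'$, and Proposition~\ref{prop:local} applies. A complex $A$ is invariant if and only if all $\Omega^\infty(A[n])$ are, so the result holds for complexes as well.

Finally, $\Shv(Y_v)$ and $\mathcal D(Y_v,\Lambda)$ satisfy v-hyperdescent in $Y$. We have shown that the subcategories of Definition~\ref{def:invariant} are cut out by a v-local condition. Hence they satisfy v-hyperdescent too.
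\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
For $X\in\Std$, the w-contractible objects of $P_X$ form a basis, cf.~\cite[proof of Proposition 14.10]{Sch}. Their covers split, so hypercomplete sheaves on $P_X$ are the same as presheaves on these objects that take finite disjoint unions to products. In particular, $\mathcal W_Y$ is a basis of $Y_v$, and restriction to it is fully faithful.

Next, if $W\in\mathcal W_X$, then $LW$ is w-contractible. Indeed, an affinoid pro-\'etale cover $Z\to LW$ splits after pullback to $W$. The resulting map $W\to Z$ factors through $LW$ by adjunction, and this gives a section.

Let $\GG$ be a presheaf on $\mathcal W_Y$ with the two stated properties, and let $X\in\mathcal W_Y$. The restriction of $\GG$ to the w-contractible objects of $P_X$ extends to a hypercomplete sheaf $\FF$ on $P_X$. For $W\in\mathcal W_X$, Corollary~\ref{cor:formula} gives
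\[
\GG(W)\cong\GG(LW)=\FF(LW)=(\lambda_X^\ast\FF)(W)\ .
\]
Thus $\GG$ is a hypercomplete v-sheaf on every slice of $\mathcal W_Y$, and hence on $\mathcal W_Y$. Its extension to $Y_v$ restricts to $\lambda_X^\ast\FF$ on each such $X$, so it is invariant by Theorem~\ref{thm:descent}(ii). The same argument works for complexes.

In the $\infty$-category of $\mathcal D(\Lambda)$-valued presheaves on $\mathcal W_Y$, the two conditions are stable under all limits and colimits. The inclusion of $\mathcal D_\qproet(Y,\Lambda)$ therefore has a left adjoint that preserves compact objects. The images of the free presheaves $\Lambda[W]$ are compact generators.
\end{proof}

\section{Sheaves on $\Spd k$}

Let $k$ be an algebraically closed discrete field of characteristic $p$. The v-sheaf $\Spd k$ sends $\Spa(B,B^+)$ to the set of ring maps $k\to B^+$.

A condensed set $M$ defines an invariant sheaf $\underline M$ by the formula $\underline M(W)=M(\pi_0W)$ for $W\in\Std$. The functor $M\mapsto\underline M$ preserves limits and colimits, as one sees on w-contractible spaces. For a spatial diamond $V$, let $|V|^B$ be its Berkovich space. This is the compact Hausdorff space of rank $1$ points \cite[Propositions 13.10, 13.11]{Sch}, and it equals $\pi_0V$ if $V\in\Std$.

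\begin{lemma}\label{lem:berk}
Let $V$ be a spatial diamond, and let $M$ and $M'$ be condensed sets. Then
\[
\Hom(\underline M|_V,\underline{M'}|_V)=\Hom(|V|^B\times M,M')\ .
\]
\end{lemma}

\begin{proof}
Writing $M$ as a colimit, we may assume that it is profinite. Replacing $V$ by $V\times\underline M$, we may assume that it is a point. Choose a quasi-pro-\'etale cover $V_0\to V$ with $V_0\in\Std$, and let $V_1=V_0\times_VV_0\in\Std$. The maps
\[
\pi_0V_0\to|V|^B\ ,\qquad \pi_0V_1\to\pi_0V_0\times_{|V|^B}\pi_0V_0
\]
are surjections of compact Hausdorff spaces. Hence both sides are the equalizer of the two maps $M'(\pi_0V_0)\rightrightarrows M'(\pi_0V_1)$.
\end{proof}

A \emph{norm} on $W\in\Std$ is a choice, for each component $\Spa(C_c,C_c^+)$, of a real absolute value $|\cdot|_c$ defining the topology of $C_c$, such that $c\mapsto|\varpi|_c$ is continuous. This condition is independent of the pseudouniformizer $\varpi$. The group $\mathbb R_{>0}$ acts on norms by taking powers. The norms on spaces over $\Spd k$ form an $\underline{\mathbb R_{>0}}$-torsor
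\[
\NN\to\Spd k\ ,
\]
which is trivialized over $W$ by the choice of $\varpi$. This torsor is familiar from the comparison of adic and Berkovich geometry, cf.~\cite{SchB}.

\begin{proposition}\label{prop:norms}
The functor $M\mapsto\underline M|_\NN$ is an equivalence from condensed sets to invariant sheaves of sets on $\NN$.
\end{proposition}

\begin{proof}
Let $C$ be the completed algebraic closure of $k((t))$, normed by $|t|=\frac12$. We get a map $X=\Spa(C,\OO_C)\to\NN$. For $W\in\Std_\NN$, the fibre product $W\times_\NN X$ is a cofiltered limit of finite \'etale covers of a locus in the perfectoid punctured open disc over $W$, namely the locus where $t$ has real absolute value $\frac12$. This locus is closed and generalizing in a rational annulus, and it surjects onto $W$. Thus $W\times_\NN X$ is spatial, and $X\to\NN$ is a v-cover.

Let $X_n$ be the fibre product of $n+1$ copies of $X$ over $\NN$, and let $B_n=|X_n|^B$. Then $B_0$ is a point. In general, $B_n$ is the space of multiplicative nonarchimedean seminorms on
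\[
C\otimes_k\cdots\otimes_kC
\]
that induce the given absolute value on each of the $n+1$ factors, with the topology of pointwise convergence. Indeed, the map from $B_n$ to this Hausdorff space is a continuous bijection.

Invariant sheaves of sets on $X$ are condensed sets, by Corollary~\ref{cor:formula}. As $X\to\NN$ is a cover, our functor is fully faithful. By Lemma~\ref{lem:berk}, an invariant sheaf on $\NN$ is given by a condensed set $M$ and an automorphism $\theta$ of $B_1\times M$ over $B_1$, satisfying
\[
p_{12}^\ast\theta\circ p_{01}^\ast\theta=p_{02}^\ast\theta
\]
over $B_2$. Pull this identity back along the map $\sigma$ of Lemma~\ref{lem:gauss} below. We get $\theta_\gamma\circ\theta=\theta_\gamma$, where $\theta_\gamma$ is the automorphism of $M$ given by the fibre of $\theta$ at $\gamma$. Hence $\theta$ is the identity, and the sheaf is $\underline M|_\NN$.
\end{proof}

\begin{lemma}\label{lem:gauss}
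There are a point $\gamma\in B_1$ and a continuous map $\sigma\colon B_1\to B_2$ such that $p_{01}\sigma=\mathrm{id}$, and such that $p_{02}\sigma$ and $p_{12}\sigma$ are constant with value $\gamma$.
\end{lemma}

\begin{proof}
We use tensor product norms, as in Poineau's universal points \cite{Poi}; here everything can be checked directly. Embed $C$ isometrically into the Hahn series field $k((t^{\mathbb Q}))$. Let $R$ be a $k$-algebra with a multiplicative nonarchimedean seminorm $x$ that is trivial on $k$. An element $f\in R\otimes_kC$ has an expansion $\sum_qa_qt^q$ with well-ordered support, and all $a_q$ lie in a finite-dimensional $k$-subspace of $R$. On such a subspace $x$ takes only finitely many values. We can therefore define
\[
|f|_{\sigma(x)}=\max_q\ |a_q|_x\,2^{-q}\ .
\]
This is a submultiplicative nonarchimedean seminorm, and it extends $x$ and the absolute value of $C$. Suppose that $f$ and $g$ have nonzero seminorm, and let $q$ and $q'$ be the smallest exponents attaining the respective maxima. The coefficient of $t^{q+q'}$ in $fg$ is a finite sum in which the term indexed by $(q,q')$ strictly dominates. Thus $\sigma(x)$ is multiplicative.

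Write $f=\sum_jr_j\otimes c_j$, where the $c_j\in C$ have pairwise distinct leading exponents $q_j$. Then
\[
|f|_{\sigma(x)}=\max_j\ |r_j|_x\,|c_j|\ .
\]
The inequality $\leq$ is clear. For the other, we may assume that the right-hand side is nonzero. If $j$ attains it, then $|r_i|_x<|r_j|_x$ whenever $q_i<q_j$, and hence $|a_{q_j}|_x=|r_j|_x$. The formula shows that $\sigma(x)$ depends continuously on $x$.

The construction is compatible with restriction to subalgebras of $R$. Taking $R=C$ gives $\gamma$, and taking $R=C\otimes_kC$ gives $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spdk}]
Sheaves on $\Spd k$ are the same as $\underline{\mathbb R_{>0}}$-equivariant sheaves on $\NN$. This identification preserves invariance in both directions, by Theorem~\ref{thm:descent}(ii). By Proposition~\ref{prop:norms}, an invariant sheaf on $\Spd k$ is thus a condensed set $M$ with an action of $\underline{\mathbb R_{>0}}$ on $\NN\times\underline M$ that lifts the action on $\NN$. Such an action is determined by its second component
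\[
\NN\times\underline{\mathbb R_{>0}\times M}\to\underline M\ .
\]
By the same proposition, this comes from a unique map $\mathbb R_{>0}\times M\to M$. The axioms for an action, and the equivariance of morphisms, correspond under this identification.
\end{proof}

\begin{question}\label{q:higher}
Is $\Shv_\qproet(\Spd k)$ the $\infty$-category of condensed anima with an action of $\mathbb R_{>0}$?
\end{question}

The argument above does not answer this. For anima, the analogue of Lemma~\ref{lem:berk} involves the Galois groups of the residue fields, and we do not know how to lift $\sigma$ compatibly with them.

\section{Compactifiable morphisms}

A separated map $Y'\to Y$ is compactifiable if and only if $Y'$ is open in its canonical compactification $\overline{Y'}^{/Y}$ \cite[Proposition 22.3(i)]{Sch}. Theorem~\ref{thm:compactifiable} reduces to the following statement.

\begin{proposition}\label{prop:open}
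Let $X\in\Std$, and let $U\subset X$ be a pro-constructible generalizing subset containing all rank $1$ points. Let $Z\to U$ be a universally open map from a spatial diamond, and assume that $Z\to X$ is compactifiable. Then the image of $Z$ lies in the interior of $U$.
\end{proposition}

\begin{proof}
Write $X=\Spa(A,A^+)$, and fix a pseudouniformizer $\varpi\in A$. By \cite[Proposition 11.24]{Sch}, there is a universally open surjection $\tilde Z=\Spa(B,B^+)\to Z$ with $\tilde Z\in\Std$. By \cite[Proposition 18.7(iv)]{Sch}, the canonical compactification of $\tilde Z$ over $X$ is $\Spa(B,B_0^+)$, where $B_0^+$ is the integral closure of $A^++B^{\circ\circ}$ in $B$. Let
\[
\Omega\subset\Spa(B,B_0^+)
\]
be the preimage of the open subspace $Z\subset\overline Z^{/X}$. Then $\Omega$ is open, it contains $\tilde Z$, and it maps into $U$. Now $\tilde Z$ is the intersection of the sets $\{|b|\leq1\}$ for $b\in B^+$. By compactness of the constructible topology, there are $b_1,\ldots,b_n\in B^+$ with
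\begin{equation}\label{eq:omega}
\{|b_1|\leq1,\ldots,|b_n|\leq1\}\subset\Omega\ .
\end{equation}

Let $T_1,\ldots,T_n$ be the coordinates on the perfectoid ball $\mathbb B^n$, and consider the open subset
\[
D=\{|T_i-b_i|\leq|\varpi|\ \text{for all } i\}\subset\mathbb B^n_{\tilde Z}\ .
\]
As $\tilde Z\to U$ is universally open, the image of $D$ in $\mathbb B^n_U$ is open. The space $\mathbb B^n_U$ has the subspace topology from $\mathbb B^n_X$ \cite[Proposition 11.20]{Sch}. Hence this image is $D'\cap\mathbb B^n_U$ for some open subset $D'\subset\mathbb B^n_X$. The map $\mathbb B^n_X\to X$ is open \cite[Proposition 23.11, Theorem 24.1]{Sch}, so the image $N\subset X$ of $D'$ is open. The section $T_i=b_i$ shows that $N$ contains the image of $Z$. It remains to prove that $N\subset U$.

Let $x\colon\Spa(C,C^+)\to D'$ be a geometric point. Its restriction to $\Spa(C,\OO_C)$ lies over $U$, and therefore in the image of $D$. After enlarging $C$ and extending the valuation ring $C^+$, we may assume that this restriction lifts to $D$. The lift gives a continuous map of $A$-algebras $\beta\colon B\to C$ with
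\[
\beta(b_i)\in T_i(x)+\varpi\OO_C\subset C^+\ .
\]
Also $\beta$ takes $A^+$ and $B^{\circ\circ}$ into $C^+$. Thus $\beta$ defines a map $\Spa(C,C^+)\to\Spa(B,B_0^+)$ over $X$. By~\eqref{eq:omega} it lands in $\Omega$. So the image of $x$ in $X$ lies in $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compactifiable}]
By \cite[Proposition 22.3(iii), (v)]{Sch}, we may assume that $Y\in\Std$ and that $Y'$ is spatial. We must show that the quasicompact injection $j\colon Y'\to\overline{Y'}^{/Y}$ is an open immersion. The composite $j\circ g$ is compactifiable by \cite[Proposition 22.3(viii)]{Sch}.

By \cite[Proposition 10.11(i)]{Sch}, it suffices to treat the pullback of $j$ to any $X\in\Std$ over $\overline{Y'}^{/Y}$. This pullback is a pro-constructible generalizing subset $U\subset X$ \cite[Corollary 10.6]{Sch}. It contains all rank $1$ points, by the definition of the canonical compactification. The pullback of $Z$ is a locally spatial diamond that surjects onto $U$, and Proposition~\ref{prop:open} applies to each of its spatial open subspaces. Hence $U$ is open.
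\end{proof}

\begin{corollary}\label{cor:smooth}
Let $\ell\neq p$ be a prime, and let $g\colon Y''\to Y'$ and $f\colon Y'\to Y$ be separated maps of small v-stacks, with $g$ surjective and $f$ representable in diamonds. If $g$ and $f\circ g$ are representable in locally spatial diamonds and $\ell$-cohomologically smooth, then so is $f$.
\end{corollary}

\begin{proof}
The map $g$ is universally open by \cite[Proposition 23.11]{Sch}, and $f$ is representable in locally spatial diamonds by \cite[Remark 23.14]{Sch}. Theorem~\ref{thm:compactifiable} shows that $f$ is compactifiable. With this additional hypothesis, the assertion is \cite[Proposition 23.13]{Sch}.
\end{proof}

\end{document}
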